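\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bL}{{\bf L}}
\begin{document}
\title{On the joint adiabatic and infinite-size limit in linear response
theory for interacting conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Linear response theory yields the Landauer-B\"uttiker conductance when the
length $L$ of the leads diverges before the turn-on rate $\delta$ of the bias
vanishes. We determine what happens when the two limits are taken together,
for an interacting sample attached to tight-binding leads at nonzero
temperature. The interaction is weak, but it is held fixed and treated to all
orders. If $\delta L\to\infty$, however slowly, the Kubo conductance tends to
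that of the open system. If $\delta L\to\theta<\infty$, it tends to an explicit
function of the one-particle and particle-hole scattering amplitudes, which
depends on the integer relations among the lead lengths. In units where the
largest velocity in the leads is one, each diagonal conductance lies between
$\tanh\theta$ and $\coth\theta$ times its open-system value, and both bounds
are sharp. The central step is a proof that the correlations created by
inelastic scattering do not refocus on the sample in any fixed number of round
trips.
\end{abstract}
\maketitle

For independent electrons, the linear conductance of a sample attached to $N$
ideal leads is fixed by its scattering matrix \cite{lb}. If each lead carries
one channel, and $I_m=\sum_n g_{mn}V_n$ is the current entering the sample from
lead $m$, then
\begin{equation}\label{land}
g_{mn}=\frac{e^2}{h}\int dE\,[-f'(E)]\left(\delta_{mn}-|S_{mn}(E)|^2\right).
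\end{equation}
Baranger and Stone \cite{baranger} obtained the multiprobe formula from linear
response theory (LRT). Sols \cite{sols} objected that a surface term at
infinity had been mishandled. N\"ockel, Stone and Baranger \cite{nsb} answered
by showing that this term is absent if the system size $L$ diverges before the
turn-on rate $\delta$ vanishes, whereas in the reverse order it cancels the
whole current. Their calculation concerns independent electrons in infinite
leads, with a closing remark on interactions. It produces a factor
$e^{-\delta x/v}$ for a surface at distance $x$, which already points to
$\delta L$ as the relevant parameter.

The iterated limit was later made rigorous for independent electrons by Cornean
and collaborators \cite{cornean}. For interacting samples with infinite leads,
Oguri \cite{oguri} derived diagrammatically the vertex correction to
Eq.~(\ref{land}). For weak interactions, Jak\v si\'c, Ogata and Pillet
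\cite{jop} proved the Green-Kubo formula, and Cornean, Moldoveanu and Pillet
\cite{cmp} constructed the steady state produced by a sudden or adiabatic bias.
In all of this work an electron that has left the sample never comes back. With
finite leads it does. The resulting recurrences are seen numerically
\cite{pires}, and numerical evaluations of the Kubo formula have to tie
$\delta$ to the level spacing \cite{dmrg}. To our knowledge the joint limit has
not been determined for an interacting sample. The obstacle is that the
convergent expansions of Refs.~\cite{jop,cmp} need a propagator that is
integrable in time, and this property is not uniform in $L$ once the first echo
has returned.

Here we find the joint limit for every value of $\lim\delta L$ in $[0,\infty]$.
The result is Eq.~(\ref{main}) below, and the two orders of limits in
Ref.~\cite{nsb} are its end points. It shows that the prescription of
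Ref.~\cite{nsb} can be weakened to $\delta L\to\infty$, and it leads to a sharp
bound on the error at finite $\delta L$ that is independent of the sample. The
admissible interaction strength does not depend on $L$, $\delta$ or the number
of round trips.

We set $e=\hbar=1$. The sample is a finite set of orbitals with an arbitrary
Hermitian one-particle Hamiltonian, so it may contain spin, disorder and a
magnetic field. Lead $n$ is a chain with sites $1,\dots,L_n-1$ and hopping
amplitude $-1/2$, whose first site is coupled to the sample. Its dispersion is
$E=-\cos k$, with velocity $v=\sin k$. A terminal with several channels is a
group of leads at one voltage. Let $h$ be the one-particle Hamiltonian of the
whole structure, $H_0$ its second quantization, and
$H=H_0+\lambda H_{\rm int}$, where $H_{\rm int}$ is any Hermitian,
number-conserving operator on the sample. Our one assumption on $h$, of the
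kind made in Ref.~\cite{cmp}, is that with infinite leads it has no bound state
and no band-edge resonance. Precisely, the sample block of $(E-h)^{-1}$, which
is a rational function of $e^{ik}$, has no pole in $|e^{ik}|\le1$.

The finite system starts in its grand canonical state $\rho$ at inverse
temperature $0<\beta<\infty$. It is perturbed by $e^{\delta t}\sum_nV_nQ_n$,
where $Q_n$ is the charge in lead $n$. The linear response of $I_m=-\dot Q_m$
at $t=0$ is
\begin{equation}\label{kubo}
g_{mn}=i\delta\int_0^\infty dt\,e^{-\delta t}\langle[Q_m(t),Q_n]\rangle .
\end{equation}
Write $\bL=(L_1,\dots,L_N)$ and $L=\min_nL_n$. We consider sequences with
\begin{equation}\label{seq}
\delta\to0,\qquad L\to\infty,\qquad L_n/L\to l_n<\infty,\qquad
\delta L\to\theta\in[0,\infty],
\end{equation}
such that for each $\bp\in\mathbb Z^N$ the integer $\bp\cdot\bL$ either is
eventually constant or diverges in modulus. The vectors of the first kind form
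a group $\Lambda$. Any sequence with $\delta\to0$, $L\to\infty$ and bounded
length ratios has such a subsequence, so we shall obtain all its limit points.

To define scattering amplitudes at nonzero temperature we use the representation
of Araki and Wyss \cite{aw}. Operators, with the Hilbert-Schmidt product, form a
Fock space of particles and holes. Its vacuum is $\Omega_0=\rho_0^{1/2}$, where
$\rho_0$ is the equilibrium state at $\lambda=0$. We denote its annihilators by
$b$ and its number operator by $\cN$. The electron annihilator for an orbital
$\psi$, acting from the left, is the sum of the annihilator of a particle in
$(1-f(h))^{1/2}\psi$ and the creator of a hole in $f(h)^{1/2}\psi$. The
commutator with $H_0$ becomes the second quantization $\cL_0$ of
$\ell=h\oplus(-\bar h)$, and the commutator with $H$ becomes
$\cL=\cL_0+\lambda(H_{\rm int}-JH_{\rm int}J)$. Here $J$ is the antiunitary map
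that takes an operator to its adjoint; it exchanges particles and holes. The
vector $\Omega=\rho^{1/2}$ satisfies $\cL\Omega=0$.

For infinite leads, the incoming and outgoing states are the limits of
$e^{it\cL}b^\dagger(e^{-it\ell}\psi_1)\cdots b^\dagger(e^{-it\ell}\psi_d)\Omega$
as $t\to\mp\infty$. We label them by their asymptotic amplitudes in the leads,
normalized with $dE/2\pi$ on $[-1,1]$. We shall see that the one-particle block
of the scattering operator is a continuous $N\times N$ matrix $S(E)$ with
$\|S\|\le1$, and that the particle-hole block sends a matrix kernel $X$ to
\begin{equation}\label{block}
S(E_1)X(E_1,E_2)S(E_2)^\dagger+\int\frac{dE_3\,dE_4}{2\pi}\,
\delta(E_1-E_2-E_3+E_4)\,{\cal V}(E_1,E_2;E_3,E_4)X(E_3,E_4),
\end{equation}
with a continuous vertex $\cal V$. On matrix functions $F(E)$, with the product
$\langle F,F'\rangle=\int(dE/2\pi)\,{\rm tr}\,F^\dagger F'$, define
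\begin{equation}
(KF)(E)=\int\frac{dE'}{2\pi}\,{\cal V}(E,E;E',E')F(E'),\qquad
\cS F=SFS^\dagger+KF .
\end{equation}
The lead lengths enter through a third operator,
\begin{equation}\label{torus}
\cP_\theta F=\int_{\mathbb T}dz\,(Z^{-1}-S)^{-1}F
\left[(Z^{-1}-S)^{-1}\right]^\dagger,\qquad
Z={\rm diag}\,(z_ne^{-\theta l_n/v}).
\end{equation}
Here $\mathbb T$ consists of the phases $z=(z_1,\dots,z_N)$ with
$z^{\bp}=e^{2ik\bp\cdot\bL}$ for all $\bp\in\Lambda$. It is a coset of a closed
subgroup of the $N$-torus, and $dz$ is its normalized Haar measure
\cite{graphs}. Finally let $\eta_n=(-f')^{1/2}P_n$, where $P_n$ projects on the
$n$th coordinate of $\mathbb C^N$.

Our result is the following. {\em There is a $\lambda_0>0$, depending only on
the sample, its contacts, the temperature and the chemical potential, such that
for $|\lambda|<\lambda_0$ and $0<\theta<\infty$ the conductance $g_{mn}$
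converges to}
\begin{equation}\label{main}
\gamma_{mn}(\theta)=\langle\eta_m,(1-\cS)\eta_n\rangle-
\langle\eta_m,(1-\cS)(1-\cP_\theta K)^{-1}\cP_\theta(1-\cS)\eta_n\rangle .
\end{equation}
{\em The inverse exists for every $\theta>0$. For $\theta=\infty$ the limit is
the first term alone, and for $\theta=0$ it is zero. For real voltages,
$\gamma=\sum_{mn}V_mV_n\gamma_{mn}$ obeys}
\begin{equation}\label{harnack}
\gamma(\infty)\tanh\theta\;\le\;\gamma(\theta)\;\le\;\gamma(\infty)\coth\theta .
\end{equation}
The first term of Eq.~(\ref{main}) is Eq.~(\ref{land}) with a vertex
correction, as expected from Ref.~\cite{oguri}. The second term sums the echoes.

We begin the derivation by expressing $g_{mn}$ through
$\Delta_{mn}(t)=\beta\,{\rm Re}\langle[Q_m-Q_m(t)]Q_n\rangle$. If
${\rm Re}\langle Q_m(t)Q_n\rangle=\int e^{-i\omega t}d\pi_{mn}(\omega)$, the
commutator in Eq.~(\ref{kubo}) has the spectral measure
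$2\tanh(\beta\omega/2)\,d\pi_{mn}$. Now $|2\tanh(x/2)-x|\le|x|^3/12$, and
$\int\omega^2d|\pi_{mn}|\le\|\dot Q_m\|\|\dot Q_n\|$ is bounded. Hence
\begin{equation}\label{laplace}
g_{mn}=\beta\delta\int\frac{i\omega\,d\pi_{mn}}{\delta+i\omega}+O(\delta)
=\delta^2\int_0^\infty dt\,e^{-\delta t}\Delta_{mn}(t)+O(\delta).
\end{equation}
We therefore need $\Delta_{mn}$ at times $t\le u_*L$, with $u_*$ fixed but
arbitrary. We shall cut this range into intervals too short to contain an echo
and expand in $\lambda$ on each of them. We then show that the particle-hole
component of the state evolves autonomously, and solve its equation of motion.
Constants $C$ are independent of $L$.

Consider first the free motion. Let $|x|$ be the distance of site $x$ from the
sample, fix a small $\kappa>0$, and put
\begin{equation}
\xi_{t,x}=e^{-\kappa|x|}e^{it\ell}|x\rangle,\qquad c_x(t)=b(\xi_{t,x}),\qquad
G_L(t-s)_{xy}=\langle\xi_{t,x},\xi_{s,y}\rangle .
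\end{equation}
The label $x$ runs over particles and holes. We write one-particle formulas for
the particle block, the hole block being its complex conjugate. At $\lambda=0$
and with infinite leads, the scattering state incident from lead $n$ equals
$\delta_{mn}e^{-ikx}-S_{0,mn}e^{ikx}$ in lead $m$. Let $\varphi_{xn}(E)$ be
this state multiplied by $v^{-1/2}e^{-\kappa|x|}$. The state arises from
$-2i\sin kx$ through the Lippmann-Schwinger equation. By our assumption on $h$
it is therefore analytic near real $k$ and vanishes at $k=0,\pi$. Thus
$\varphi$ is continuous and vanishes at $E=\pm1$. One integration by parts in
$k$, followed by the stationary phase bound, gives for the infinite system
\begin{equation}\label{decay}
G(t)=\int\frac{dE}{2\pi}\,e^{-iEt}\varphi\varphi^\dagger,\qquad
\|G(t)\|\le C(1+|t|)^{-3/2}.
\end{equation}

By Eq.~(\ref{decay}), the column $e^{-\kappa|y|}i(E-h)^{-1}|y\rangle$ of the
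retarded resolvent equals $-v^{-1/2}e^{ikx}(S_0\varphi^\dagger)_{ny}$ in lead
$n$ beyond $y$. We add scattering states to make it vanish at $x=L_n$. The
transforms $\hat G=\int_0^\infty dt\,e^{iEt}G$ are then related by
\begin{equation}\label{images}
\hat G_L=\hat G+\sum_{p\ge1}\varphi\,(zS_0)^p\varphi^\dagger,\qquad
z={\rm diag}\,(e^{2ikL_n}),
\end{equation}
where each term is continued analytically from $0<k<\pi$. Invert the transform
on a small circle $|e^{ik}|={\rm const}$. For $0\le t\le u_*L$, the terms beyond
a fixed order $p_*(u_*)$ have an exponentially small sum. In the other terms
move the contour to real $k$. On $-\pi<k<0$ each phase
$2k\bp\cdot\bL+t\cos k$ has derivative at least $2L$, and the amplitude has
double zeros at the end points, so this half contributes $O(L^{-2})$. We obtain
\begin{equation}\label{echo}
G_L(t)=G(t)+\cE(t)+O(L^{-2}),\qquad
\cE(t)=\int\frac{dE}{2\pi}\,e^{-iEt}\sum_{p=1}^{p_*}
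\varphi\,(zS_0)^p\varphi^\dagger .
\end{equation}

The echo $\cE$ is a finite sum of kernels $\int dE\,e^{-iEt}a(E)z^{\bp}$. Here
$a$ is continuous and vanishes at $\pm1$, and $\bp\ne0$ has nonnegative entries
with sum $|\bp|$. Any such kernel is bounded in $L^2$ and as a convolution
operator, by Plancherel's theorem. It is also {\em delayed}: up to an error
that is negligible in both of these norms, it vanishes for $t\le(2|\bp|-1)L$.
Finally it is {\em dispersed}: it tends to zero uniformly in $t$. To prove the
delay, approximate $a$ uniformly by a smooth function supported inside the band
and integrate by parts, the phase having derivative at least $L$. To prove the
dispersion, approximate $a$ in $L^1$ by a smooth function that also avoids
$E=0$. For $t\ge L$ the second derivative of the phase is then of order $t$,
and van der Corput's lemma gives $O(L^{-1/2})$. For $t\le L$ integrate by parts
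as before.

Next we transform the interaction so that it leaves the vacuum alone
\cite{methods}. Call a product of operators $b_x$, $b_x^\dagger$ a word. Give
each letter the weight $we^{\kappa|x|}$, with $w\ge1$, and each word the
product of the weights of its letters. Let $|O|$ be the infimum of the weighted
sum of the moduli of the coefficients, over all expansions of $O$ in words.
This is a Banach algebra norm that dominates $\|O\|$. Functions of $h$ that are
analytic near its spectrum have exponentially decaying matrix elements, which
near the sample converge exponentially as $L\to\infty$. So for small $\kappa$
and any fixed $w$, the Dyson series of
$O_\beta=e^{-\beta H/2}e^{\beta H_0/2}$ gives $|O_\beta-1|=O(\lambda)$
uniformly in $L$, and $O_\beta$ converges in this norm. Note that
$\Omega\propto O_\beta\Omega_0$.

For each $O$ there is a unique series $O^\circ$ in creators with
$O^\circ\Omega_0=O\Omega_0$. It satisfies $|O^\circ|\le|O|$, since a word
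acting on $\Omega_0$ gives zero or, up to sign, a product of some of its
creators. Put $\Phi(O)=O^\circ/\langle\Omega_0,O\Omega_0\rangle-1$. If $\Xi$ is
an even series in creators without constant term, then
$\Phi(e^{\Xi-\Xi^\dagger})-\Xi$ is a convergent power series starting at second
order. The contraction principle gives a unique small solution of
$\Phi(e^{\Xi-\Xi^\dagger})=\Phi(O_\beta)$, which depends continuously on
$O_\beta$. The unitary $Y=e^{\Xi-\Xi^\dagger}$ maps $\Omega_0$ to $\Omega$ up
to a phase, and
\begin{equation}\label{dress}
Y^\dagger\cL Y=\cL_0+W,\qquad W=W^\dagger,\qquad W\Omega_0=0,\qquad
|W|=O(\lambda).
\end{equation}
For the last bound, construct $Y$ with $w$ and $\kappa$ doubled, and note that
the commutator with $\cL_0$ replaces one letter at a time by a bounded
combination of neighboring ones. The same argument shows that $W$ converges as
$L\to\infty$. By uniqueness, $Y$ conserves charge and commutes with $J$.

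Commuting one letter at a time also shows that $\|[Q_n,Y]\|\le C$. We identify
a state of one particle and one hole with its kernel, a Hilbert-Schmidt
operator on the one-electron space. If $\Pi_n$ projects on lead $n$, then
\begin{equation}\label{initial}
(\beta/L)^{1/2}\,Y^\dagger(Q_n-\langle Q_n\rangle)Y\Omega_0
=\nu^n+O(L^{-1/2}),\qquad
\nu^n=(\beta/L)^{1/2}(1-f(h))^{1/2}\,\Pi_n\,f(h)^{1/2}.
\end{equation}
Since $\|\nu^n\|_{\rm HS}\le C$, we have $|\Delta_{mn}(t)|\le CL$ at all times.
With Eq.~(\ref{laplace}) this settles the case $\theta=0$. From now on we study
$\Psi(t)=e^{-it(\cL_0+W)}X_0$, where $X_0$ is any kernel with
\begin{equation}\label{admissible}
\|X_0\|_{\rm HS}\le C,\qquad \|X_0\|+\|[h,X_0]\|_{\rm HS}\to0 .
\end{equation}
The kernel $\nu^n$ has these properties.

Choose $u_{\rm s}<1$ so small that a wave starting within $L/4$ of the sample
stays within $L/2$ for times $|t|\le u_{\rm s}L$, up to exponentially small
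errors. Then $G_L$ obeys the bound (\ref{decay}) for these times and converges
to $G$. Cut time into slices $I_j=[t_{j-1},t_j]$, with $t_0=0$, fixed ratios
$t_j/L$, and lengths at most $u_{\rm s}L$. Let
$\Psi_j=e^{it_j\cL_0}\Psi(t_j)=U_j\Psi_{j-1}$, so that $U_j$ is the
interaction-picture propagator of slice $j$. Define
$(\Gamma_j\psi)_x(s)=\langle\xi_{s,x},\psi\rangle$ for $s\in I_j$. This map into
$L^2$ is uniformly bounded, because $\Gamma_j\Gamma_j^\dagger$ has the
integrable kernel $G_L$. Second quantization and duality give
\begin{equation}\label{kato}
\int_{I_j}\!ds\,\|c_x(s)\Psi\|^2\le C\|\cN^{1/2}\Psi\|^2,\qquad
\Big\|\int_{I_j}\!ds\,c_x^\dagger(s)\Psi_s\Big\|^2
\le C\int_{I_j}\!ds\,\|(\cN+1)^{1/2}\Psi_s\|^2
\end{equation}
for arbitrary vectors $\Psi$, $\Psi_s$.

The Heisenberg equation on a slice reads
\begin{equation}\label{yf}
B_j(\psi)\equiv U_j^\dagger b(\psi)U_j
=b(\psi)-i\sum_y\int_{I_j}ds\,\langle\psi,\xi_{s,y}\rangle\,D_y(s).
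\end{equation}
Here $D_y(s)$ is $e^{\kappa|y|}[b_y,W]$, written in the letters
$c_x(0),c_x^\dagger(0)$, with each letter replaced by the corresponding
Heisenberg field at time $s$. The Heisenberg field at time $t$ obeys the same
equation, with $\psi=\xi_{t,x}$ and upper limit $t$. We iterate it, giving
weight $8$ to each free field. If every Heisenberg field has total weight at
most $16$, then by Eqs.~(\ref{decay}) and (\ref{dress}), with $w$ large enough,
the next iterate has weight at most $8+O(\lambda)\le16$. For small $\lambda$
the iteration is a contraction. {\em This step and Eq.~(\ref{dress}) are the
only places where $\lambda$ has to be small.}

Normal ordering turns a word of length $d$ into at most $2^d$ words. Their
coefficients are vacuum expectation values, of modulus at most one. Hence
\begin{equation}\label{series}
D_y(s)=\int d\mu_y(M)\,\chi_M(s)\,M^+(s)M^-(s),\qquad
\sum_y\int d|\mu_y|\,4^{d(M)}\le C .
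\end{equation}
The factors $M^+$ and $M^-$ are products of free creators $c^\dagger_x(s+r)$
and annihilators $c_x(s+r)$, respectively. The label $M$ records the sites, the
delays $r$ and the contracted letters, and $\chi_M(s)$ is the indicator that
all the times involved lie in $I_j$. The measures are the same for all $s$ and
$j$, and they converge in the indicated norm as $L\to\infty$. Since
$D_y(s)\Omega_0=0$, the terms without an annihilator sum to zero, and we omit
them. A power of $\cN$ can be moved through a word at the cost of a power of
$d$, which Eq.~(\ref{series}) absorbs. We may therefore estimate and take limits
one word at a time. Any other operator of finite norm $|\cdot|$ has an expansion
of the same form.

Two bounds follow at once. First, $U_j^\dagger\cN U_j-\cN$ is the time integral
of the Heisenberg operator $i[W,\cN]$, which annihilates the vacuum on both
sides. Its words may thus be taken to begin with a creator and end with an
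annihilator. Equation (\ref{kato}) gives
$\|\cN^\alpha U_j^\dagger\cN U_j\Psi\|\le C_\alpha\|\cN^{\alpha+1}\Psi\|$ for
integers $\alpha\ge0$. Iterating this, and repeating the argument backward in
time, we find
\begin{equation}\label{number}
\|\cN^\alpha U_j^{\pm1}\Psi\|\le C_\alpha\|\cN^\alpha\Psi\| .
\end{equation}
In particular all moments of $\cN$ in $\Psi_j$ are bounded.

Second, the same reasoning gives $\int_{I_j}dt\,\|b_x\Psi(t)\|^2\le C_x$. On the
other hand $\|\dot\Psi(t)\|=\|(\cL_0+W)X_0\|\to0$ by Eq.~(\ref{admissible}),
because each normal-ordered word of $W$ ends with an annihilator and
$\|b_xX_0\|\le\|X_0\|$. A function with bounded square integral over a long
interval and uniformly small derivative is uniformly small, so
\begin{equation}\label{quiet}
\sup_{0\le t\le u_*L}\|b_x\Psi(t)\|\to0\qquad\mbox{for each }x .
\end{equation}

The part of $B_j(\psi)$ of length one is $b(A_j^\dagger\psi)$, where $A_j$ is
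the one-particle block of $U_j$. It is a contraction, and by the symmetry $J$
its hole block is conjugate to its particle block. It has the form
$A_j=1+\Gamma_j^\dagger T_j\Gamma_j$, where $T_j$ is convolution with a finite
matrix measure, cut off by the factors $\chi_M$. Let $T$ be the limit of this
measure.

The same expansions hold for infinite leads with the slice $[-t,t]$. By
Eq.~(\ref{decay}) and Cook's argument the asymptotic states exist, and $Y$
commutes asymptotically with the fields that define them. The scattering
operator is therefore the limit of the slice propagator, followed by $S_0$ on
each particle and $\bar S_0$ on each hole. Its one-particle block is
\begin{equation}\label{sigma}
S=S_0\sigma,\qquad\sigma=1+\varphi^\dagger\hat T\varphi ,
\end{equation}
which is continuous and contractive, as claimed.

We now follow one particle through several slices. For $t\in I_j$, $s\in I_i$
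and $i<j$, define
\begin{equation}
R_{ji}(t,s)_{xy}=\langle\xi_{t,x},A_{j-1}\cdots A_{i+1}\xi_{s,y}\rangle,\qquad
R(t)=\int\frac{dE}{2\pi}\,e^{-iEt}\sum_{|\bp|\le p_*}
z^{\bp}\,\varphi\,\varrho_{\bp}S_0\varphi^\dagger ,
\end{equation}
where $(z^{-1}-S)^{-1}=\sum_{\bp}\varrho_{\bp}z^{\bp}$ as a formal power
series. By Eq.~(\ref{sigma}), $R=\cE+R*T*\cE$ up to terms of degree above
$p_*$, which are delayed beyond our time range if $p_*$ is large. We claim that
whenever $t-t_{j-1}\to\infty$,
\begin{equation}\label{elastic}
\int_{I_i}ds\,\|R_{ji}(t,s)-R(t-s)\|^2\to0,\qquad
\sup_{s\in I_i}\|R_{ji}(t,s)\|\to0 .
\end{equation}
Use downward induction on $i$ in the identity
\begin{equation}
R_{ji}=\Gamma_j\Gamma_i^\dagger
+\sum_{i<i'<j}R_{ji'}T_{i'}\Gamma_{i'}\Gamma_i^\dagger ,
\end{equation}
and insert Eq.~(\ref{echo}). In the first term $G$ drops out, since $t$ is far
from $I_i$. In the sum, $R_{ji'}(t,s)$ may be replaced by $R(t-s)$. This
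function is dispersed, so it carries no weight within a bounded distance of the
ends of the slices. As $T$ and $G$ are integrable, we may then remove the
cutoffs from $T_{i'}$ and drop $G$ between different slices. What remains is
$\cE+R*T*\cE$, with the time between $T$ and $\cE$ restricted to
$[t_i,t_{j-1}]$. The restriction is immaterial, because $R*T$ and $\cE$ are both
delayed by more than the length of a slice. This proves the first statement.
The second follows from it, since $R$ is dispersed and both kernels are
uniformly Lipschitz in $s$.

We come to the main step. Inelastic scattering moves a finite part of the norm
of $\Psi_j$ into states with four or more excitations, and all of these return
to the sample. We show that {\em they return one at a time}. Precisely, for
fixed $x,x',r$ and every integer $\alpha\ge1$,
\begin{equation}\label{chaos}
\int dt\,\|\cN^\alpha c_x(t+r)c_{x'}(t)\Psi_{j-1}\|^2\to0,
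\end{equation}
where $t$ and $t+r$ range over $I_j$. The factor $\cN^\alpha$ removes the
vacuum, so Eq.~(\ref{chaos}) says that two excitations can arrive together only
if no others are present.

We use induction on $j$. For $j=1$ the integrand vanishes. For $j>1$, times
within a bounded distance of $t_{j-1}$ contribute nothing, by
Eq.~(\ref{quiet}), the moment bounds and the Schwarz inequality. We may thus
restrict $t-t_{j-1}$ to exceed a slowly diverging bound. For $i<j$ put
$\psi_t=A_{i+1}^\dagger\cdots A_{j-1}^\dagger\xi_{t+r,x}$, and define $\psi'_t$
in the same way from $\xi_{t,x'}$. Both families have norm at most one, and
both satisfy
\begin{equation}\label{family}
\int dt\,|\langle\psi_t,\psi\rangle|^2\le C\|\psi\|^2,\qquad
\int_{I_i}ds\,|\langle\psi_t,\xi_{s,y}\rangle|^2\le C,\qquad
\sup_{t,\;s\in I_i}|\langle\psi_t,\xi_{s,y}\rangle|\le\epsilon_L\to0 .
\end{equation}
The first two bounds express the boundedness of $\Gamma_j$ and $\Gamma_i$, and
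the last is Eq.~(\ref{elastic}). Let $\tilde B$ denote either $B_i$ or its part
of length one. The first bound and Eq.~(\ref{number}) imply
\begin{equation}\label{bessel}
\int dt\,\|(\cN+1)^\alpha\tilde B(\psi'_t)\Psi\|^2
\le C\|\cN^{\alpha+1}\Psi\|^2 .
\end{equation}

Now $b(\psi_t)b(\psi'_t)\Psi_i=U_iB_i(\psi_t)B_i(\psi'_t)\Psi_{i-1}$. By Wick's
theorem, $B_i(\psi_t)B_i(\psi'_t)$ equals
$b(A_i^\dagger\psi_t)b(A_i^\dagger\psi'_t)$ plus a superposition of terms of two
kinds,
\begin{eqnarray}
&&\int ds\,\chi_M\,\langle\psi_t,\xi_{s,y}\rangle\,
M^+(s)\,\tilde B(\psi'_t)\,M^-(s),\qquad d(M)\ge3,\label{one}\\
&&\int ds\,\chi_M\,\langle\psi_t,\xi_{s+r',y}\rangle
\langle\psi'_t,\xi_{s,y'}\rangle\,M^+(s)M^-(s),\qquad d(M)\ge2.\label{two}
\end{eqnarray}
The first kind has no contraction between the two factors, and it also occurs
with $\psi_t$ and $\psi'_t$ interchanged. The second has at least one. In both,
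$M^-$ is nonempty, since the annihilators of the right factor are never
contracted. The second kind is summable as well. Indeed, two words offer at most
$2^{d+d'}$ choices of letters to contract, and each choice gives a determinant
of values of $G_L$. Expanding along one row and bounding the minors by one, by
Gram's inequality, shows that the determinant is integrable in the relative
time $r'$.

Apply these terms to $\Psi_{i-1}$, multiply by $\cN^\alpha$, and integrate the
squared norm over $t$. Suppose first that $M^+$ is nonempty. We use the second
inequality (\ref{kato}) on its leftmost creator and bound the first scalar
factor by $\epsilon_L$. We then integrate over $t$, using Eq.~(\ref{bessel})
for (\ref{one}) and Eq.~(\ref{family}) for (\ref{two}). Lastly we integrate over
$s$ with the first inequality (\ref{kato}). The result is at most
$C\epsilon_L^2\|\cN^{\alpha+3}\Psi_{i-1}\|^2$, which tends to zero.

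If $M^+$ is empty, we use instead the Schwarz inequality in $s$, with the second
bound (\ref{family}), and then integrate over $t$ as before. The result is at
most
\begin{equation}\label{rest}
C\int ds\,\chi_M\,\|\cN^{\alpha+1}M^-(s)\Psi_{i-1}\|^2 .
\end{equation}
Here $M^-$ has at least two letters, so this tends to zero by
Eq.~(\ref{chaos}) for the earlier slice $i$. In view of Eq.~(\ref{number}), we
have reduced the claim for $b(\psi_t)b(\psi'_t)\Psi_i$ to the same claim with
$i$ lowered by one. At $i=0$ it is trivial, because two annihilators send $X_0$
to a multiple of the vacuum. This proves Eq.~(\ref{chaos}).

Let $X_j$ be the particle-hole component of $\Psi_j$. Its matrix elements are
$\langle\Omega_0,B_j(\psi)B_j(\psi')\Psi_{j-1}\rangle$, and we expand them as
above. Terms with a creator vanish. When the squares are summed over orthonormal
bases of $\psi$ and $\psi'$, the other terms of the form (\ref{one}) are bounded
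by $C\int ds\,\chi_M\|\cN M^-(s)\Psi_{j-1}\|^2$. Those of the form (\ref{two})
are bounded by $C\int ds\,\chi_M|\langle\Omega_0,M^-(s)\Psi_{j-1}\rangle|^2$. By
Eq.~(\ref{chaos}), only (\ref{two}) with $d=2$ survives. We arrive at the closed
equation
\begin{equation}\label{closed}
X_j=A_jX_{j-1}A_j^\dagger+\cK_jX_{j-1}+o(1)
\end{equation}
in Hilbert-Schmidt norm, where $\cK_jX$ is a summable superposition of terms
\begin{equation}\label{vertex}
\int ds\,\chi_M\,|\xi_{s+r_1,y}\rangle\langle\xi_{s,y'}|\;
\langle\xi_{s+r_3,x},X\xi_{s+r_4,x'}\rangle .
\end{equation}
From here on all sites refer to the particle block. For infinite leads the $s$
integral runs over the whole line and produces the delta function of
Eq.~(\ref{block}). The term (\ref{vertex}) then contributes
\begin{equation}\label{forward}
e^{iEr_1}\varphi^\dagger|y\rangle\langle y'|\varphi
\int\frac{dE'}{2\pi}\,e^{-iE'(r_3-r_4)}(\varphi F\varphi^\dagger)_{xx'}(E')
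\end{equation}
to $S_0^\dagger(KF)S_0$. This also shows that $\cal V$ is continuous, and hence
that $K$ is compact.

To solve Eq.~(\ref{closed}) we describe kernels by functions of $E$ and the
scaled time $u=t/L$. The estimate behind this description is
\begin{equation}\label{hs}
\Big\|\int_{I_j}ds\,|\psi(s)\rangle\langle\xi_{s,x}|\Big\|_{\rm HS}^2
\le C\int_{I_j}ds\,\|\psi(s)\|^2 ,
\end{equation}
together with its dual; both follow from the boundedness of $\Gamma_j$. For a
smooth function $a$ supported inside $I_j/L$, we call
\begin{equation}\label{elementary}
L^{-1/2}\int ds\,a(s/L)\,|\xi_{s,x}\rangle\langle\xi_{s,x'}|
\end{equation}
an elementary kernel, with symbol
$a(u)\varphi^\dagger|x\rangle\langle x'|\varphi$. A sequence of kernels is
{\em emitted} in slice $j$ with symbol $F^{\rm e}(E,u)$ if, for every
$\epsilon>0$, it is eventually within $\epsilon$ of a fixed finite sum of
elementary kernels whose symbol is within $\epsilon$ of $F^{\rm e}$ in $L^2$. A
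bounded sequence $X$ {\em arrives} in slice $j$ with symbol $F$ if, for all
$x,x'$,
\begin{equation}\label{arrive}
L^{1/2}\langle\xi_{Lu,x},X\xi_{Lu,x'}\rangle\to
\int\frac{dE}{2\pi}\,(\varphi F\varphi^\dagger)_{xx'}
\qquad\mbox{in }L^2(I_j/L).
\end{equation}
By Eq.~(\ref{hs}), either site vector in Eq.~(\ref{elementary}) or
(\ref{arrive}) may be replaced by any fixed normalizable vector, and $a$ may be
any $L^2$ function. Four rules follow.

(i) If $X'$ is emitted with symbol $F^{\rm e}$ and $X$ arrives in the same slice
with symbol $F$, then
$\langle X',X\rangle\to\int du\,\langle F^{\rm e},F\rangle$. For elementary
$X'$ this is the definition.

(ii) If $X$ arrives with symbol $F$, then $\cK_jX$ is emitted with symbol
$S_0^\dagger(KF)S_0$. To see this, insert Eq.~(\ref{arrive}) in
Eq.~(\ref{vertex}) and compare with Eq.~(\ref{forward}).

(iii) Say that uniformly bounded operators $O$ act as $o(E)$ on a slice if
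$e^{-ish}Oe^{ish}$ and its adjoint converge strongly, for $s/L$ inside the
slice, to multiplication by $o$ and $o^\dagger$ in the basis of incident
scattering states. By Eq.~(\ref{hs}), multiplying an emitted kernel by $O$ on
either side multiplies its symbol by $o$ on that side.

(iv) If $X$ is emitted in slice $i$ with symbol $F^{\rm e}$, then
$A_{j-1}\cdots A_{i+1}XA_{i+1}^\dagger\cdots A_{j-1}^\dagger$ arrives in slice
$j>i$ with symbol $\cP(S_0F^{\rm e}S_0^\dagger)$, where
\begin{equation}\label{delay}
(\cP F)(E,u)=\sum_{\bp-\bp'\in\Lambda}e^{2ik(\bp-\bp')\cdot\bL}\,
\varrho_{\bp}\,F(E,u-2\bp\cdot{\bf l}/v)\,\varrho_{\bp'}^\dagger .
\end{equation}
It suffices to check this for an elementary kernel. By Eq.~(\ref{elastic}), the
left side of Eq.~(\ref{arrive}) is then bounded, and inside the slice it differs
by $o(1)$ from a matrix element of
\begin{equation}
\int ds\,a(s/L)\,R(Lu-s)|x\rangle\langle x'|R(Lu-s)^\dagger
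=\int d\omega\,\tilde a(\omega)e^{-i\omega u}\int\frac{dE}{2\pi}\,
\hat R(E+\omega/L)|x\rangle\langle x'|\hat R(E)^\dagger ,
\end{equation}
where $a(u)=\int d\omega\,\tilde a(\omega)e^{-i\omega u}$. In the term labeled
by $\bp,\bp'$, the rapidly varying factor is
$e^{2ik(\bp-\bp')\cdot\bL}e^{2i\omega\bp\cdot{\bf l}/v}[1+o(1)]$. The
Riemann-Lebesgue lemma removes this term unless $\bp-\bp'\in\Lambda$. The
$\omega$ integral then gives Eq.~(\ref{delay}).

Now take $X_0=\nu^n$ and put $\nu_j^n=e^{it_jh}\nu^ne^{-it_jh}$. In the infinite
system, $e^{ith}\Pi_ne^{-ith}$ tends strongly to $P_n$ as $t\to-\infty$ and to
$S_0^\dagger P_nS_0$ as $t\to\infty$. By the choice of $u_{\rm s}$, the ends of
the leads play no role within one slice. Hence $L^{1/2}\nu^n_{j-1}$ and
$L^{1/2}\nu^n_j$ act on slice $j$ as $\eta_n$ and $S_0^\dagger\eta_nS_0$, and
$\nu^n_{j-1}$, $\nu^n_j$ arrive with these symbols. By Eqs.~(\ref{decay}) and
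(\ref{sigma}), $A_j$ acts as $\sigma$, and $L^{-1/2}(A_j-1)$ is emitted with
symbol $\sigma-1$. Moreover
$\nu_j^n-\nu_{j-1}^n=\int_{I_j}ds\,e^{ish}i[h,\nu^n]e^{-ish}$, and
$L^{1/2}[h,\nu^n]$ is exponentially localized. This difference is therefore
emitted too. Its symbol, found by extending the integral to the whole line in
the infinite system, is $S_0^\dagger\eta_nS_0-\eta_n$. By rule (iii),
\begin{equation}\label{source}
A_j\nu^n_{j-1}A_j^\dagger-\nu^n_j=(A_j-1)\nu^n_{j-1}A_j^\dagger
+\nu^n_{j-1}(A_j-1)^\dagger+\nu^n_{j-1}-\nu^n_j
\end{equation}
is emitted with symbol $S_0^\dagger(S\eta_nS^\dagger-\eta_n)S_0$. In the same
way, $A_j^\dagger\nu^m_jA_j-\nu^m_{j-1}$ is emitted with symbol
$S^\dagger\eta_mS-\eta_m$.

By Eq.~(\ref{closed}), $X_j-\nu_j^n$ is obtained from $X_{j-1}-\nu_{j-1}^n$ by
applying $A_j$ on both sides and adding Eq.~(\ref{source}) and $\cK_jX_{j-1}$.
Induction with rules (ii) and (iv) shows that $X_{j-1}$ arrives in slice $j$
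with the symbol $F$ determined by
\begin{equation}\label{renewal}
F-\eta_n=\cP\left[(\cS-1)\eta_n+K(F-\eta_n)\right].
\end{equation}
The bracket is taken to vanish for $u<0$. All delays in $\cP$ are at least $2$,
so the solution is unique. Rules (i) and (ii) give
$\langle\nu_j^m,X_j\rangle-\langle\nu^m_{j-1},X_{j-1}\rangle\to
\int_{I_j/L}du\,\langle\eta_m,(\cS-1)F\rangle$, which is real by the symmetry
$J$. Any $Lu$ can be made the end of a slice. Summing over slices and using
Eq.~(\ref{initial}), we conclude that
\begin{equation}\label{kinetic}
\frac{\Delta_{mn}(Lu)}{L}\to
\int_0^udu'\,\langle\eta_m,(1-\cS)F(\cdot,u')\rangle
\qquad\mbox{for every }u>0 .
\end{equation}

Because $|\Delta_{mn}|\le CL$, we can pass to the limit in Eq.~(\ref{laplace})
by dominated convergence, and the limit is analytic in ${\rm Re}\,\theta>0$. For
large $\theta$ we may solve Eq.~(\ref{renewal}) by Laplace transformation and a
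geometric series. The delay in Eq.~(\ref{delay}) becomes the factor
$e^{-\theta(\bp+\bp')\cdot{\bf l}/v}$, since
$\bp\cdot{\bf l}=\bp'\cdot{\bf l}$ whenever $\bp-\bp'\in\Lambda$. The restricted
sum is then exactly the average (\ref{torus}). This gives Eq.~(\ref{main}) for
large $\theta$.

To reach all $\theta$, continue both factors in Eq.~(\ref{torus}) analytically.
Since $\|S\|\le1$ and $l_n/v\ge1$,
\begin{equation}\label{pbound}
\|\cP_\theta\|\le(e^{{\rm Re}\,\theta}-1)^{-2}.
\end{equation}
As $K$ is compact, $(1-\cP_\theta K)^{-1}$ is meromorphic in
${\rm Re}\,\theta>0$ by the analytic Fredholm theorem. Poles are excluded by
unitarity, as follows. Let $X_0$ be an elementary kernel on an additional slice
$[-u_{\rm s}L,0]$, with symbol $F^{\rm e}$. It satisfies
Eq.~(\ref{admissible}), and the argument above gives
$F=\cP(S_0F^{\rm e}S_0^\dagger+KF)$. Since $\|X_j\|_{\rm HS}\le\|X_0\|_{\rm HS}$,
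Eqs.~(\ref{forward}), (\ref{hs}) and (\ref{arrive}) bound the $L^2$ norm of $KF$
on each slice by a constant independent of the slice. Its Laplace transform is
therefore analytic for ${\rm Re}\,\theta>0$. The matrices
$\varphi^\dagger|x\rangle\langle x'|\varphi$ span a dense set, because their
span is closed under multiplication by $E$ and contains every matrix value at
each interior energy. The transform of $a$ can be made nonzero at any given
$\theta$. Hence $K(1-\cP_\theta K)^{-1}\cP_\theta$ has no poles, and neither has
\begin{equation}
(1-\cP_\theta K)^{-1}=1+\cP_\theta K
+\cP_\theta\left[K(1-\cP_\theta K)^{-1}\cP_\theta\right]K .
\end{equation}
This establishes Eq.~(\ref{main}) for all $0<\theta<\infty$.

For $\theta=\infty$ we need times $1\ll t\ll L$ as well. We have
$\ddot\Delta_{mn}(t)=\beta\,{\rm Re}\langle\dot Q_m(t)\dot Q_n\rangle$, and
$Y^\dagger\dot Q_nY$ has finite norm $|\cdot|$ and zero vacuum expectation.
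Expand $\dot Q_m(t)$ as in Eq.~(\ref{series}) on the slice $[0,u_{\rm s}L]$.
Every nonzero term then contains a contraction $G_L(t+r)$, so
$\ddot\Delta_{mn}$ is integrable on this slice, with tails that are small
uniformly in $L$. By Eq.~(\ref{kinetic}), in which $F=\eta_n$ for $u<2$, the
mean of $\dot\Delta_{mn}$ over the slice tends to
$\gamma_{mn}(\infty)=\langle\eta_m,(1-\cS)\eta_n\rangle$. It follows that
$\Delta_{mn}(t)/t$ is bounded on the slice and tends to $\gamma_{mn}(\infty)$
whenever $t\to\infty$ within it. Later times contribute at most
$C\delta Le^{-u_{\rm s}\delta L}$ to Eq.~(\ref{laplace}). Thus
$g_{mn}\to\gamma_{mn}(\infty)$, no matter how slowly $\delta L$ diverges.

It remains to prove Eq.~(\ref{harnack}). The measure
$\pi=\sum V_mV_n\pi_{mn}$ is even and positive. For complex $\theta$,
$\gamma(\theta)$ is the limit of
$\beta\delta\int\omega^2d\pi/(\delta^2+\omega^2)$ at $\delta=\theta/L$, so
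${\rm Re}\,\gamma\ge0$ in the right half-plane. For $\epsilon>0$ the function
\begin{equation}
q(\theta)=\frac{\gamma(\theta)-\gamma(\infty)}
{\gamma(\theta)+\gamma(\infty)+\epsilon}
\end{equation}
therefore has modulus at most one there. By Eqs.~(\ref{main}) and
(\ref{pbound}), $e^{2\theta}q(\theta)$ is bounded. The Phragm\'en-Lindel\"of
principle gives $|q(\theta)|\le e^{-2{\rm Re}\,\theta}$. For real $\theta$ and
$\epsilon\to0$ this is Eq.~(\ref{harnack}), and the proof is complete.

Two special cases show what Eq.~(\ref{main}) contains. If all leads have the
same length, then $\cP_\theta F=e^{-2\theta/v}[F+S(\cP_\theta F)S^\dagger]$, and
Eq.~(\ref{main}) reduces to a multiple-reflection formula,
\begin{equation}\label{equal}
\gamma_{mn}(\theta)=\langle\eta_m,(1-\cS)(1-e^{-2\theta/v}\cS)^{-1}
(1-e^{-2\theta/v})\,\eta_n\rangle .
\end{equation}
For two leads and $\lambda=0$, let $\cal T$ be the transmission probability and
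$\vartheta$ the difference of the eigenphases of $S$. The eigenvalues of $\cS$
at fixed energy are $1,1,e^{\pm i\vartheta}$, and Eq.~(\ref{equal}) becomes
\begin{equation}\label{twoequal}
\gamma_{11}(\theta)=\int\frac{dE}{2\pi}\,[-f']\,{\cal T}\,
\frac{\sinh(2\theta/v)}{\cosh(2\theta/v)-\cos\vartheta}.
\end{equation}
Take a single level coupled weakly and symmetrically, put the chemical potential
at the band center, and let $\beta\to\infty$ in this expression. On resonance
$\vartheta=\pi$, and the last factor is $\tanh\theta$. For a level elsewhere in
the band, $\vartheta\to0$ with the coupling, and the factor tends to
$\coth\theta$. Neither bound in Eq.~(\ref{harnack}) can therefore be improved.

Now let $L_2=L_1+\lfloor L_1^{1/2}\rfloor$. The ratio of the lengths still tends
to one, but $\Lambda=\{0\}$. The average in Eq.~(\ref{torus}) then amounts to
averaging Eq.~(\ref{twoequal}) with $S$ replaced by $zS$. For this matrix
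$\cos\vartheta=2(1-{\cal T})\cos^2\phi-1$, with $\phi$ uniformly distributed,
and we find
\begin{equation}\label{twogeneric}
\gamma_{11}(\theta)=\int\frac{dE}{2\pi}\,[-f']\,{\cal T}\,
\frac{\sinh(\theta/v)}{\sqrt{\sinh^2(\theta/v)+{\cal T}}} .
\end{equation}
Adding the probabilities of successive reflections would give
$\{1+{\cal T}[\coth(\theta/v)-1]\}^{-1}$ for the last factor. The difference
comes from paths that visit the same leads in different orders, whose
interference survives the phase average. A related failure of the hydrodynamic
picture has been found for free particles scattering between two defects
\cite{takacs}.

Finally, $\gamma(\theta)$ is analytic and vanishes as $\theta\to0$. If
$\gamma(\infty)\ne0$, it can thus equal $\gamma(\infty)$ only at isolated values
of $\theta$. Apart from these accidents, $\delta L\to\infty$ is necessary as
well as sufficient for LRT to give the conductance of the open system. We have
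not treated strong interactions or zero temperature, where our expansions are
not controlled. The curvature of the band was also essential to the argument,
since it supplies the dispersion on which Eq.~(\ref{chaos}) rests.

\begin{thebibliography}{99}
\bibitem{lb}
R.~Landauer, IBM J. Res. Develop. {\bf 1}, 223 (1957);
M.~B\"uttiker, Phys. Rev. Lett. {\bf 57}, 1761 (1986).
\bibitem{baranger}
H.~U.~Baranger and A.~D.~Stone, Phys. Rev. B {\bf 40}, 8169 (1989).
\bibitem{sols}
F.~Sols, Phys. Rev. Lett. {\bf 67}, 2874 (1991).
\bibitem{nsb}
J.~U.~N\"ockel, A.~D.~Stone and H.~U.~Baranger, Phys. Rev. B {\bf 48}, 17569
(1993).
\bibitem{cornean}
H.~D.~Cornean, A.~Jensen and V.~Moldoveanu, J. Math. Phys. {\bf 46}, 042106
(2005); H.~D.~Cornean, P.~Duclos, G.~Nenciu and R.~Purice, J. Math. Phys.
{\bf 49}, 102106 (2008). For infinite leads beyond linear response see
H.~D.~Cornean, P.~Duclos and R.~Purice, arXiv:1006.4272.
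\bibitem{oguri}
A.~Oguri, J. Phys. Soc. Jpn. {\bf 70}, 2666 (2001).
\bibitem{jop}
V.~Jak\v si\'c, Y.~Ogata and C.-A.~Pillet, Ann. Henri Poincar\'e {\bf 8}, 1013
(2007).
\bibitem{cmp}
H.~D.~Cornean, V.~Moldoveanu and C.-A.~Pillet, Commun. Math. Phys. {\bf 331},
261 (2014).
\bibitem{pires}
J.~P.~Santos Pires, B.~Amorim and J.~M.~Viana Parente Lopes, arXiv:1909.12402,
and references therein.
\bibitem{dmrg}
D.~J.~Thouless and S.~Kirkpatrick, J. Phys. C {\bf 14}, 235 (1981);
D.~Bohr, P.~Schmitteckert and P.~W\"olfle, Europhys. Lett. {\bf 73}, 246 (2006);
J.-M.~Bischoff and E.~Jeckelmann, arXiv:1709.02723.
\bibitem{aw}
H.~Araki and W.~Wyss, Helv. Phys. Acta {\bf 37}, 136 (1964).
\bibitem{graphs}
Averages over a torus of propagation phases are familiar from the spectral
statistics of noninteracting quantum graphs; see F.~Barra and P.~Gaspard,
J. Stat. Phys. {\bf 101}, 283 (2000).
\bibitem{methods}
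The tools we use within one slice adapt known ideas. For dressing
transformations see O.~W.~Greenberg and S.~S.~Schweber, Nuovo Cimento {\bf 8},
378 (1958). The iteration of Eq.~(\ref{yf}) is that of C.~N.~Yang and
D.~Feldman, Phys. Rev. {\bf 79}, 972 (1950). Convergence uniformly in time for
weak local fermionic interactions goes back to D.~D.~Botvich and
V.~A.~Malyshev, Commun. Math. Phys. {\bf 91}, 301 (1983); see also
Refs.~\cite{jop,cmp}. Equation (\ref{kato}) is a second-quantized form of
smoothness in the sense of T.~Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{takacs}
A.~Takacs, J.~Dubail and P.~Calabrese, arXiv:2603.29583.
\end{thebibliography}
\end{document}
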